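\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fb}{\overline{\F}_p}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
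\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\title{Ghost factors of abelian varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over $\Fb$, an abelian variety $B$ can be an isogeny factor of every closed fiber of an abelian scheme without being a factor of its geometric generic fiber. We show that a simple abelian variety $B/\Fb$ occurs in this way if and only if it is not ordinary. The least relative dimension of such an abelian scheme is $3\dim B$ or $5\dim B$, according to an explicit condition on the $p$-divisible group of $B$. We also decide the corresponding problem for nonconstant $B$ with full symplectic monodromy. The examples come from tensor products of lifts to characteristic zero with different signatures.
\end{abstract}
\maketitle
\tableofcontents

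\section{Introduction}

Let $\mathcal A$ be an abelian scheme over an integral variety $S/\Fb$ and let $B$ be an abelian variety over $\Fb$. R\"ossler and Szamuely asked whether $B$ is an isogeny factor of the geometric generic fiber of $\mathcal A$ as soon as it is an isogeny factor of every closed fiber. Cadoret--Tamagawa \cite{CT} identified the obstruction, which they call the ghost of $\mathcal A$, and showed that it is nonzero for certain families of Katz and B\"ultel. Two further ghosts were computed by B\"ultel \cite{Bu22}.

These results start from the family $\mathcal A$. In this paper we start from $B$, and determine all simple $B$ for which the question has a positive answer.

Fix an algebraically closed field $\Omega\neq\Fb$ of characteristic $p>0$. Two abelian varieties $A,B$ over $\Omega$ spread out to abelian schemes over a normal variety $S$ over a finite field. We call $B$ a \textit{local factor} of $A$ if $B_{\bar s}$ is an isogeny factor of $A_{\bar s}$ for every closed point $s\in S$. This does not depend on the choices, see Lemma \ref{lem:weights}. We call a simple abelian variety $B$ a \textit{ghost} if it is a local factor of some $A/\Omega$ with $\Hom(B,A)=0$. In that case $m(B)$ denotes the least dimension of such an $A$.

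\begin{theoremA}[See Theorem \ref{thm:dichotomy}]
A simple abelian variety over $\Fb$ is a ghost if and only if it is not ordinary.
\end{theoremA}

Taking $\Omega=\overline{\F_p(t)}$, we get a counterexample over a curve for every nonordinary simple $B$, in every characteristic.

To describe $m(B)$, let $K$ be the center of $\End^0(B)$ and $K^+$ its maximal totally real subfield. Up to isogeny, $B[p^\infty]$ is the product of the groups $B[u^\infty]$, where $u$ runs over the $p$-adic places of $K^+$. We call $B$ \textit{thin} if it is not ordinary and every nonordinary $B[u^\infty]$ has height $2$. For example, $B$ is thin if its $p$-rank is $\dim B-1$.

\begin{theoremB}[See Theorem \ref{thm:dimension}]
Let $B$ be a simple nonordinary abelian variety over $\Fb$. Then
\[
m(B)=\begin{cases}5\dim B&\text{if $B$ is thin,}\\ 3\dim B&\text{otherwise.}\end{cases}
\]
In both cases the minimum is attained by a simple abelian variety.
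\end{theoremB}

\subsection{Nonconstant ghosts}

The construction behind Theorem A does not require $B$ to be defined over $\Fb$.

\begin{theoremC}[See Theorem \ref{thm:existence}]
Let $B$ be a simple abelian variety over $\Omega$. If one of the groups $B[u^\infty]$ has trivial \'etale part, then $B$ is a ghost.
\end{theoremC}

For nonconstant $B$ this condition is not necessary, and we do not obtain a criterion for arbitrary monodromy groups. When the monodromy is as large as possible, however, the answer depends only on the Newton polygon.

\begin{theoremD}[See Theorem \ref{thm:symplectic}]
Let $B/\Omega$ be an abelian variety of dimension $g$ whose $\ell$-adic monodromy group contains $\Sp_{2g}$. Then $B$ is a ghost if and only if either $B$ has $p$-rank $0$, or $g\geq3$ and $B$ has slopes $0,\frac12,\dots,\frac12,1$, where $\frac12$ occurs $2g-2$ times.
\end{theoremD}

Let us indicate the proof of Theorem C. An abelian variety $X$ in characteristic $p$ with an action of a CM field $E$ has, up to isogeny, lifts to characteristic zero with many different signatures. We choose two lifts $\widetilde X_1,\widetilde X_2$ of one suitable $X$, and a lift $\widetilde B$ of a power of $B$, so that
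\[
H_1(\widetilde B)\otimes_E H_1(\widetilde X_1)\otimes_E H_1(\widetilde X_2)^\vee
\]
is the Hodge structure of an abelian variety. After reduction the two lifts become isogenous. The Tate module of the reduction then contains that of $B$ tensored with the adjoint representation of $\PGL_2$, and the zero weight of the latter produces the ghost.

\subsection{Related work}

Over number fields, Khare--Larsen \cite{KL} proved that the reductions of two abelian varieties detect the existence of geometric homomorphisms between them. Gajda--Petersen \cite{GP} proved local-global principles for abelian schemes, which over finite fields rely on Zarhin's minuscule weights conjecture \cite{Za85}. That conjecture holds in dimension at most four by Broe--Jiang \cite{BJ} and fails in dimension six by \cite{Bu22}. The fivefold that Theorem B attaches to a supersingular elliptic curve violates it as well. Its endomorphism algebra is a definite quaternion algebra. Abelian varieties with prescribed endomorphism algebra were constructed by Oort--van der Put \cite{OP}, and we do not claim that the existence of such a fivefold is new.

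The closest constructions to ours are those of B\"ultel \cite{Bu05,Bu22}. The idea of obtaining unusual monodromy in characteristic $p$ from multilinear operations on unitary Hodge structures is due to him. Changing the signature by an isogeny is also familiar from the work of Helm \cite{He} and Tian--Xiao \cite{TX}, and our lifts use $p$-divisible groups with complex multiplication as in \cite{CCO}. Our contribution is to realize a prescribed $B$, and to do so in the least possible dimension.

The fact that ordinary varieties over $\Fb$ are not ghosts is the easy half of Theorem A. It is close to the slope arguments of \cite{Za85,CT}, and we claim no novelty for it. The proof passes to the determinant of a constituent, as one does for archimedean weights in \cite[\S1.3]{De80} and \cite[Proposition 2.2]{St}.

\subsection*{Notation}
We fix a prime $\ell\neq p$ and an inclusion $\Qb\subset\Qb_\ell$, and write $V(A):=T_\ell A\otimes\Qb_\ell$. An \textbf{action} of a number field $E$ on $A$ is an embedding $E\to\End^0(A)$, and its \textbf{rank} is $2\dim A/[E:\Q]$. It gives a decomposition $V(A)=\bigoplus_\iota V(A)_\iota$ over the embeddings $\iota\colon E\to\Qb$. For $E'\supset E$, the Serre tensor product $A\otimes_EE'$ is a power of $A$ with an $E'$-action of the same rank.

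\'Etale $p$-divisible groups have slope $0$. Suppose that $A$ and the action are defined over $\F_q$, and let $v$ be a $p$-adic valuation of $\Qb$ with $v(q)=1$. Then the valuations of the Frobenius eigenvalues on $V(A)_\iota$ are the slopes of $A[w^\infty]$, where $w$ is the place $v\circ\iota$, with multiplicities divided by $[E_w:\Q_p]$.

Finally, $\E/\Fb$ is a supersingular elliptic curve and $\D:=\End^0(\E)$.

\section{Galois representations}

\subsection{Weights and Frobenius elements}

Any finite collection of abelian varieties over $\Omega$ descends to a finitely generated field $k\subset\Omega$. It spreads out over a normal variety $S/\F_q$ with function field $k$. Let $G$ be the Zariski closure of the image of $\pi_1(S)$ acting on the sum of the spaces $V(A)$. After passing to a finite \'etale cover of $S$, we always assume that $G$ is connected. It is then unchanged when we enlarge $k$ or shrink $S$, and all homomorphisms between the given abelian varieties are defined over $k$.

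By the theorem of Tate, Zarhin and Mori (see \cite{Za14}), $G$ is reductive and
\begin{equation}\label{eq:tate}
\Hom(B,A)\otimes\Qb_\ell=\Hom_G(V(B),V(A)).
\end{equation}
In particular, let $A$ be simple, and let $\End^0(A)$ have center $Z$ and index $d$. Then
\begin{equation}\label{eq:decomposition}
V(A)=\bigoplus_{\iota\colon Z\to\Qb}W_\iota^{\oplus d},
\end{equation}
where the $W_\iota$ are irreducible, pairwise nonisomorphic and of equal dimension.

Fix a maximal torus $T\subset G$. By a \textbf{weight} we always mean a weight of $T$. A \textbf{Frobenius element} is an element of $T$ conjugate to the arithmetic Frobenius at a closed point $s\in S$. When we discuss it, $p$-adic valuations are normalized by $v(\#\kappa(s))=1$. Frobenius acts semisimply, so by Chebotarev's theorem the Frobenius elements are Zariski dense in $T$. Their eigenvalues have bounded degree over $\Q$. Hence there is an integer $N\geq1$ that kills every root of unity occurring as a quotient of two eigenvalues of a Frobenius element.

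The following criterion underlies \cite{CT} and \cite{KL}.

\begin{lem}\label{lem:weights}
$B$ is a local factor of $A$ if and only if every weight of $V(B)$ occurs in $V(A)$ with at least the same multiplicity.
\end{lem}
\begin{proof}
By \cite[Theorem 1]{Ta66} and the choice of $N$, the variety $B_{\bar s}$ is an isogeny factor of $A_{\bar s}$ if and only if
\[
\det(X-t^N\mid V(B))\quad\text{divides}\quad\det(X-t^N\mid V(A))
\]
for a Frobenius element $t$ at $s$. This is a closed condition on $t$, so it holds for all $s$ if and only if it holds on $T$. The claim follows because the character group of $T$ is torsion-free.
\end{proof}

\begin{lem}\label{lem:slopes}
Let $\psi,\psi'$ be weights of $V(A)$. If $v(\psi(t))=v(\psi'(t))$ for all Frobenius elements $t$ and all $p$-adic valuations $v$ of $\Qb$, then $\psi=\psi'$.
\end{lem}
\begin{proof}
The number $\psi(t)/\psi'(t)$ has absolute value $1$ at every place, so it is a root of unity. Hence $(\psi/\psi')^N$ is trivial on a dense subset of $T$.
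\end{proof}

\subsection{Constant weights}\label{sec:constant}

Let $B/\Fb$ be simple and let $K\subset\Qb$ be the center of $\End^0(B)$. We may assume that $B$ is defined over $\F_q$, with Frobenius $\pi$ such that $K=\Q(\pi^m)$ for all $m\geq1$. We recall from \cite{Ta71} that either $K=\Q$ and $B$ is isogenous to $\E$, or $K$ is a CM field. For a $p$-adic place $w$ of $K$, the group $B[w^\infty]$ is isoclinic of slope $\lambda_w=w(\pi)/w(q)$, and $\End^0(B)$ has invariant $\lambda_w[K_w:\Q_p]$ at $w$. It splits at all other finite places, and its index is $2\dim B/[K:\Q]$.

The representation $V(B)$ is a sum of characters of $G$. Let $\chi_B$ be the one that sends the Frobenius at $s$ to $\pi_s:=\pi^{\deg s}$.

\begin{lem}\label{lem:determinant}
Let $\chi$ be a character of $G$, and let $W$ be an irreducible representation of dimension $n$ in which $\chi$ occurs as a weight with multiplicity $\mu>0$. Then $\det W=\chi^n$. In particular, no other character of $G$ is a weight of $W$. Moreover, either $W=\chi$ or $n\geq3\mu$.
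\end{lem}
\begin{proof}
The connected center of $G$ acts on $W$ through $\chi$, and a character of $G$ is determined by its restriction to the connected center. This gives the first two claims. If $W\neq\chi$, then $\chi$ is neither the highest nor the lowest weight. Thus the root operators embed the weight space $W^\chi$ into both $\bigoplus_\alpha W^{\chi+\alpha}$ and $\bigoplus_\alpha W^{\chi-\alpha}$, where $\alpha$ runs over the simple roots.
\end{proof}

\begin{prop}\label{prop:obstruction}
Let $B/\Fb$ be a ghost. Then $B$ is not ordinary and $m(B)\geq3\dim B$.
\end{prop}
\begin{proof}
Let $B$ be a local factor of $A$ with $\Hom(B,A)=0$. By \eqref{eq:tate}, no weight of $V(B)$ is a constituent of $V(A)$. Lemmas \ref{lem:weights} and \ref{lem:determinant} therefore give $\dim V(A)\geq3\dim V(B)$.

Let $W$ be a constituent of $V(A)$ with weight $\chi_B$. For a Frobenius element $t$ and a $p$-adic valuation $v$, the eigenvalues of $t$ on $W$ have valuations in $[0,1]$. By Lemma \ref{lem:determinant} their mean is $v(\chi_B(t))$. If $B$ is ordinary, this mean is $0$ or $1$, so the valuations are all equal. Lemma \ref{lem:slopes} then gives $W=\chi_B$, a contradiction.
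\end{proof}

The next lemma computes the dimension of a simple abelian variety from one constituent.

\begin{lem}\label{lem:simple}
Let $A/\Omega$ be simple, and let $W$ be a constituent of $V(A)$ of dimension $n$ with weight $\chi_B$. Let $Z\subset\Qb$ be the field generated by the Frobenius traces on $W$.
\begin{enumerate}
\item The field $Z$ is isomorphic to the center of $\End^0(A)$ and contains $K$.
\item Suppose that $\chi_B$ has multiplicity one in $W$. Then there are $r\geq1$ and a $K$-embedding $Z\subset\End^0(B^r)$ with centralizer isomorphic to $\End^0(A)$, and
\[\dim A=nr\dim B.\]
We have $r=1$ if and only if $Z$ embeds into $\End^0(B)$ over $K$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) In \eqref{eq:decomposition}, the characteristic polynomial of the Frobenius at $s$ on $W_\iota$ is $\iota(P_s)$, where $P_s$ has coefficients in the center and does not depend on $\iota$. The $W_\iota$ are pairwise nonisomorphic, so the traces generate the center. We identify the center with $Z$ in such a way that $W$ corresponds to the inclusion. By Lemma \ref{lem:determinant} we have $\pi_s^n\in Z$, so $K\subset Z$.

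(2) The weights of $W$ other than $\chi_B$ are not weights of $V(B)$. By density, we can choose $s$ such that $\pi_s$ is a simple root of $P_s$ and no other root has $N$-th power conjugate to $\pi_s^N$. The same then holds for the root $\iota(\pi_s)$ of each $\iota(P_s)$.

Let $B'\sim B^r$ be the $B$-isotypic part of $A_{\bar s}$. Then $V(B')$ meets each copy of each $W_\iota$ in a line, so $2\dim B'=d[Z:\Q]$. This gives the formula for $\dim A$. The algebra $\End^0(A)$ acts on $B'$, and the element $\pi_s\in Z$ acts as Frobenius. Hence $K\subset Z$ acts as the center of $\End^0(B')$. The centralizer of $Z$ in $\End^0(B')$ has degree $2\dim B'/[Z:\Q]=d$ over $Z$, so it equals $\End^0(A)$.

If $Z$ embeds into $\End^0(B)$ over $K$, then by Skolem--Noether this centralizer is an algebra of $r\times r$ matrices. It is a division algebra, so $r=1$. The converse is clear.
\end{proof}

\section{Constructions of abelian varieties}

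We fix an imaginary quadratic field $E_0$ in which $p$ splits as $\p\bar\p$.

\subsection{Lifts with prescribed signature}

Let $E$ be a CM field containing $E_0$. For a place $w\mid\p$ of $E$, set
\[
d_w:=[E_w:\Q_p],\qquad\Theta_w:=\Hom_{\Q_p}(E_w,\Qb_p),\qquad\Theta:=\coprod_{w\mid\p}\Theta_w.
\]
The set $\Theta$ contains one member of each conjugate pair of embeddings $E\to\Qb_p$.

\begin{defi}
Let $A/\Omega$ have an action of $E$. For $w\mid\p$, write $A[w^\infty]$ up to isogeny as a product of isoclinic groups $Y_{w,j}$ with $E_w$-action, of slope $\lambda_{w,j}$ and height $n_{w,j}d_w$. A \textbf{signature} for $A$ is a function $\tau\mapsto r_\tau$ on $\Theta$ which on each $\Theta_w$ has the form $r_\tau=\sum_jr_{\tau,j}$, for integers $r_{\tau,j}$ with
\[
0\leq r_{\tau,j}\leq n_{w,j},\qquad\sum_{\tau\in\Theta_w}r_{\tau,j}=\lambda_{w,j}n_{w,j}d_w.
\]
\end{defi}

Signatures exist, and they can be chosen independently at the different $w$.

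Let $k\subset\Omega$ be a finitely generated field over which $A$ and its $E$-action are defined, with algebraic closure $\bar k\subset\Omega$. Let $\overline L\supset\Qb_p$ be an algebraic closure of the fraction field of the Witt vectors of $\bar k$. By $L\subset\overline L$ we denote a sufficiently large finite extension of this fraction field.

\begin{lem}\label{lem:lift}
For every signature $r$ for $A$ there is an abelian scheme $\widetilde A/\cO_L$ with an action of $E$ such that its special fiber is $E$-linearly isogenous to $A_{\bar k}$, and each $\tau\in\Theta$ has multiplicity $r_\tau$ in $\mathrm{Lie}(\widetilde A)\otimes\overline L$.
\end{lem}
\begin{proof}
Fix $w$ and $j$. Choose an extension $E'_w/E_w$ of degree $n_{w,j}$ and a set $\Psi$ of embeddings $E'_w\to\Qb_p$ containing $r_{\tau,j}$ extensions of each $\tau\in\Theta_w$. There is a $p$-divisible group over $\cO_L$ of height $[E'_w:\Q_p]$ with an action of $\cO_{E'_w}$ of Lie type $\Psi$. Indeed, realize $E'_w$ as the completion of a CM field at a place different from its conjugate, and extend $\Psi$ to a CM type. Then take the corresponding factor of the $p$-divisible group of a CM abelian variety with good reduction.

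The special fiber of this group is isoclinic, with the same height and dimension as $Y_{w,j}$. By Dieudonn\'e--Manin and Skolem--Noether, it is $E_w$-linearly isogenous to $Y_{w,j}$. Let $\mathcal Y$ be the product of these groups over all $w\mid\p$ and all $j$.

By \cite[Lemma 9.2]{Ko}, $A_{\bar k}$ has a polarization whose Rosati involution induces complex conjugation on $E$. It identifies $A[\bar\p^\infty]$ with the dual of $A[\p^\infty]$ up to isogeny. After an isogeny, we may therefore assume that $\cO_E$ acts on $A_{\bar k}$ and that its polarized $p$-divisible group is the special fiber of $\mathcal Y\times\mathcal Y^\vee$, with the standard polarization. By the Serre--Tate theorem \cite[Theorem 1.2.1]{Ka}, we obtain a formal lift of $A_{\bar k}$ together with its action and polarization. It is algebraic by Grothendieck's existence theorem.
\end{proof}

\subsection{Tensor constructions}

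Let $P(V_1,\dots,V_m)$ be a tensor product of exterior powers of vector spaces $V_i$ and of their duals. We assume that $P$ has \textbf{total degree one}. This means that a scalar acting simultaneously on all $V_i$ acts on $P$ by the same scalar.

\begin{prop}\label{prop:tensor}
For $1\leq i\leq m$, let $A_i/\Omega$ have an action of $E$ of rank $n_i$, and let $r_i$ be a signature for $A_i$. Let $H_{i,\tau}$ be a graded vector space of dimension $r_{i,\tau}$ in degree $1$ and $n_i-r_{i,\tau}$ in degree $0$. Suppose that $P(H_{1,\tau},\dots,H_{m,\tau})$ is concentrated in degrees $0$ and $1$ for every $\tau\in\Theta$. Then there is an abelian variety $C/\Omega$ with an action of $E$ such that
\[
V(C)_\iota\simeq P(V(A_1)_\iota,\dots,V(A_m)_\iota)
\]
as representations of $G$, for all $\iota\colon E\to\Qb$.
\end{prop}

The same abelian variety may occur several times, with different signatures.

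\begin{proof}
Step 1: We construct a lift of $C$. Take $\widetilde A_i$ as in Lemma \ref{lem:lift}. The field $\overline L$ has the cardinality of the continuum, so we may identify it with $\C$. Apply $P$ over $E$ to the Hodge structures $H_1(\widetilde A_i(\C),\Q)$. The result $H$ is a polarizable Hodge structure of weight $-1$. The part of type $(-a,a-1)$ of its $\tau$-eigenspace is isomorphic to the part of degree $a$ of $P(H_{1,\tau},\dots,H_{m,\tau})$. By the hypothesis and by complex conjugation, $H$ has type $\{(-1,0),(0,-1)\}$. Hence $H=H_1(\widetilde C(\C),\Q)$ for an abelian variety $\widetilde C$ with $E$-action, which we may assume to be defined over $L$.

Step 2: We compare the Galois actions. Tensoring with $\Q_\ell$ gives an isomorphism
\begin{equation}\label{eq:comparison}
V_\ell\widetilde C\simeq P(V_\ell\widetilde A_1,\dots,V_\ell\widetilde A_m)
\end{equation}
of $E\otimes\Q_\ell$-modules. It is induced by a Hodge class on a product of powers of $\widetilde C$ and the $\widetilde A_i$. Hodge classes on abelian varieties are absolute Hodge, and the Galois group of any field of definition acts on them through a finite quotient \cite[Theorem 2.11, Proposition 2.9]{De82}. After enlarging $L$, the isomorphism \eqref{eq:comparison} is therefore $\Gal_L$-equivariant. By the criterion of N\'eron--Ogg--Shafarevich, $\widetilde C$ extends to an abelian scheme over $\cO_L$. Let $C/\bar k$ be its special fiber.

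Step 3: We specialize. The abelian schemes $\widetilde C$ and $\widetilde A_i$, with their actions, descend to a finitely generated normal subring $R\subset\cO_L$ containing $1/\ell$. By the results quoted in Step 2, after enlarging $R$ and $L$ we may assume that \eqref{eq:comparison} is equivariant for the Galois group of $\mathrm{Frac}(R)$. Since $R$ is normal, it is then an isomorphism of lisse sheaves on $\Spec(R)$. The image of $R\to\bar k$ lies in a finite extension $k'$ of $k$. We choose $k'$ so large that the isogenies of Lemma \ref{lem:lift} are defined over it, and pull back to $\Spec(k')$.
\end{proof}

Some applications need one more factor. Suppose that all $d_w$ are even, which can be arranged by adjoining to $E$ a real quadratic field in which $p$ is inert. Choose a subset $\Phi\subset\Theta$ containing half of each $\Theta_w$. Let $M/\Fb$ be the reduction of an abelian variety with complex multiplication by $E$ whose CM type meets $\Theta$ in $\Phi$. Then $M$ is supersingular of rank one, and the indicator function $1_\Phi$ is a signature for $M$. We have $V(M)_\iota=\chi_\E$, and $\chi_\E^2$ is the cyclotomic character.

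\subsection{Two auxiliary families}

Let $F$ be a totally real field and $u$ a $p$-adic place of $F$ of degree $f=[F_u:\Q_p]$.

In the next two lemmas it suffices to find the abelian variety over some algebraically closed field of characteristic $p$. Indeed, spread it out over a variety $S/\F_q$ on which all the Newton polygons in question are constant. We have $\dim S\geq1$, since the monodromy group is not commutative. Regard a dense open subset of $S$ as a smooth scheme over the affine line. Hilbert's irreducibility theorem over $\F_q(t)$ and the Frattini argument of \cite[\S10.6]{Se} give a closed point of its generic fiber with the same $\ell$-adic Galois image. Its residue field embeds into $\Omega$.

\begin{lem}\label{lem:ranktwo}
There is an abelian variety $X/\Omega$ with an action of $E':=FE_0$ of rank $2$ such that:
\begin{enumerate}
\item for the place $w_0$ above $\p$ and $u$, the group $X[w_0^\infty]$ has slopes $0$ and $1/f$, each with multiplicity $f$;
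\item for the other places $w\mid\p$, the group $X[w^\infty]$ is \'etale;
\item every $V(X)_\iota$ is irreducible.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F_2/F$ be a totally real quadratic extension in which $u$ is inert. Take a CM type of $F_2E_0$ that contains exactly one embedding above $\p$, chosen above $w_0$. Let $X_0/\Fb$ be the reduction of an abelian variety with this CM type and with an action of the maximal order. Then $X_0$ satisfies (2), and $X_0[w_0^\infty]$ is a one-dimensional formal $\cO_{F_u}$-module of $\cO_{F_u}$-height $2$.

Its universal deformation in characteristic $p$ lives over $\Fb[[t]]$, and the \'etale part of the generic fiber has $\cO_{F_u}$-rank one \cite[\S4]{Dr}. Deform $X_0[\bar w_0^\infty]$ dually, using a polarization compatible with $E'$ and isogenies as in Lemma \ref{lem:lift}, and keep the other factors constant. By Serre--Tate we obtain an abelian scheme over $\Fb[[t]]$. Its geometric generic fiber $X$ satisfies (1) and (2).

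Let $Q:=\End^0_{E'}(X)$. By specialization, $Q\otimes_{E'}E'_{w_0}$ embeds into the division algebra $\End^0(X_0[w_0^\infty])$, so it is a division algebra. It acts on the rational Tate module of the \'etale part of $X[w_0^\infty]$, which is a line over $E'_{w_0}$. Hence $Q=E'$, and (3) follows from \eqref{eq:tate}.
\end{proof}

\begin{lem}\label{lem:rankfour}
Suppose that $f=1$. There is an abelian variety $X/\Omega$ with an action of $F$ of rank $4$ and an $F$-linear polarization such that:
\begin{enumerate}
\item $X[u^\infty]$ has slopes $0,\frac12,\frac12,1$;
\item $X[u'^\infty]$ is isoclinic of slope $\frac12$ for the other $p$-adic places $u'$;
\item every $V(X)_\iota$ is irreducible.
\end{enumerate}
\end{lem}
\begin{proof}
Step 1: We construct an abelian surface. Let $Y_0/\Fb$ be the product of an ordinary elliptic curve and $\E$, with the product polarization. Let $R$ be the quotient of its universal polarized deformation ring $\Fb[[t_1,t_2,t_3]]$ by a prime ideal that is minimal over the Hasse invariant, and let $\mathcal Y/R$ be the resulting surface. Its geometric generic fiber $Y$ has $p$-rank one. Since $\dim R\geq2$, the moduli point of $Y$ has transcendence degree at least $2$.

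We claim that $Y$ is simple. Otherwise it is a quotient of $Y'\times\E$ by a finite subgroup, for an ordinary elliptic curve $Y'$. The local-local part of this subgroup is a Frobenius kernel in $\E$. Hence the subgroup is defined over the algebraic closure of $\Fb(j(Y'))$, and so is $Y$ with its polarization. This is a contradiction.

Step 2: We construct $X$. Let $K'/F$ be a quadratic CM extension in which $u$ splits and no other $p$-adic place does. Let $X'/\Fb$ be the reduction of an abelian variety with complex multiplication by $\cO_{K'}$, and set
\[X_0:=X'\times(\E\otimes_\Z\cO_F).\]
Then $X_0$ satisfies (2), and $X_0[u^\infty]\simeq Y_0[p^\infty]$, factor by factor.

Choose $\cO_F$-linear polarizations on both factors of $X_0$. At $u$ they are $\Z_p$-multiples of the principal ones. We make the two multiples equal by scaling with powers of $p$ and changing the isomorphism on the ordinary factor. Now deform $X_0[u^\infty]$ by $\mathcal Y[p^\infty]$ and keep the other factors constant. The action and the polarization lift, so we obtain an abelian scheme over $R$. Its geometric generic fiber $X$ satisfies (1) and (2).

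Step 3: We show that $Q:=\End^0_F(X)$ equals $F$, which gives (3). Endomorphisms of $X$ extend over the normalization $R'$ of $R$ in a finite extension of its fraction field. By specialization, the semisimple algebra $Q$ embeds into
\[\End^0_F(X_0)=K'\times(\D\otimes F),\]
where the equality can be checked on $X_0[u^\infty]$. The idempotent $(0,1)$ does not lie in $Q$. Otherwise a multiple of the projection of $Y_0$ onto $\E$ would lift to $\mathcal Y_{R'}$ by Serre--Tate, contrary to Step 1.

Since $\D\otimes F$ is a division algebra, it follows that $Q\to K'$ is injective. Thus $Q$ is a field, equal to $F$ or $K'$, and it embeds into $\D\otimes F$. But $u$ splits in $K'$, while $\D\otimes F$ is ramified at $u$. Hence $Q=F$.
\end{proof}

\section{Ghosts}

\subsection{Existence}

\begin{prop}\label{prop:adjoint}
Let $B/\Omega$ be simple and let $K$ be the center of $\End^0(B)$. Let $F\supset K^+$ be totally real, and let $u$ be a $p$-adic place of $F$ of degree $f\geq2$, lying above the place $u_0$ of $K^+$. Suppose that all slopes of $B[u_0^\infty]$ lie in $[1/f,1-1/f]$. Set $E:=KFE_0$. Then there is an abelian variety $C/\Omega$ such that, for every $\iota\colon E\to\Qb$,
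\[
V(B)_{\iota|_K}\otimes U_\iota\subset V(C).
\]
Here $U_\iota$ is the adjoint representation of a quotient $\PGL_2$ of $G$, and its Frobenius traces lie in $\iota(F)$.
\end{prop}
\begin{proof}
Take $X$ from Lemma \ref{lem:ranktwo}, and set $X_E:=X\otimes_{E'}E$ and $B_E:=B\otimes_KE$. For each place $w$ of $E$ above $\p$ and $u$, choose disjoint subsets $I_w,J_w\subset\Theta_w$ with $d_w/f$ elements each. Let $I$ and $J$ be their respective unions. Both $1_I$ and $1_J$ are signatures for $X_E$.

We choose a signature for $B_E$ with $r_{\tau,j}=0$ on $I_w$ and $r_{\tau,j}=n_{w,j}$ on $J_w$. This is possible because the sum left for the other elements of $\Theta_w$ satisfies
\[
0\leq n_{w,j}d_w(\lambda_{w,j}-1/f)\leq n_{w,j}d_w(1-2/f).
\]
Apply $P=V_1\otimes V_2\otimes V_3^\vee$ to $B_E$, $(X_E,1_I)$ and $(X_E,1_J)$. The degrees that can occur in the three factors are as follows.
\[
\begin{array}{l|ccc}
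&V_1&V_2&V_3^\vee\\\hline
\tau\in I&0&0,1&0\\
\tau\in J&1&0&-1,0\\
\text{other }\tau&0,1&0&0
\end{array}
\]
Proposition \ref{prop:tensor} therefore gives $C$ with
\[V(C)_\iota\simeq V(B)_{\iota|_K}\otimes\End(V(X_E)_\iota).\]
Let $U_\iota$ be the trace zero part of the second factor. Since $G$ is connected and $V(X_E)_\iota$ is irreducible, $G$ surjects onto $\PGL_2$. The Frobenius traces on $U_\iota$ lie in $\iota(FE_0)$. They have the form $\beta+1+\beta^{-1}$, where all conjugates of $\beta$ have absolute value $1$. Hence they are totally real and lie in $\iota(F)$.
\end{proof}

\begin{thm}\label{thm:existence}
Let $B/\Omega$ be simple. If $B[u_0^\infty]$ has trivial \'etale part for some $p$-adic place $u_0$ of $K^+$, then $B$ is a ghost.
\end{thm}
\begin{proof}
The group $B[u_0^\infty]$ is isogenous to its dual, so its slopes lie in $(0,1)$. Proposition \ref{prop:adjoint} thus applies for any $F$ and $u\mid u_0$ with $f$ large enough. Write $C\sim B^a\times A$ with $\Hom(B,A)=0$.

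Let $W$ be a constituent of $V(B)$ with highest weight $\omega$. Then $W\otimes U_\iota\subset V(C)$ for some $\iota$. The highest weight $\alpha$ of $U_\iota$ is a positive root, and $W\otimes U_\iota$ contains the irreducible representation $W^+$ of highest weight $\omega+\alpha$. Since $\omega$ is dominant and $\omega\leq\omega+\alpha$, every weight of $W$ is a weight of $W^+$.

Weyl's dimension formula gives $\dim W^+>\dim W$. By \eqref{eq:decomposition}, $W^+$ does not occur in $V(B)$, so it occurs in $V(A)$. Hence every weight of $V(B)$ is a weight of $V(A)$. By Lemma \ref{lem:weights}, $B$ is a local factor of a power of $A$.
\end{proof}

\begin{thm}\label{thm:dichotomy}
A simple abelian variety $B/\Fb$ is a ghost if and only if it is not ordinary.
\end{thm}
\begin{proof}
If $B$ is not ordinary, then $0<\lambda_w<1$ for some place $w$ of $K$. Let $u_0$ be the place of $K^+$ below $w$. The only slopes of $B[u_0^\infty]$ are $\lambda_w$ and $1-\lambda_w$, so Theorem \ref{thm:existence} applies. The converse is part of Proposition \ref{prop:obstruction}.
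\end{proof}

\subsection{The least dimension}

\begin{thm}\label{thm:dimension}
Let $B/\Fb$ be simple and nonordinary, of dimension $b$. Then $m(B)=5b$ if $B$ is thin, and $m(B)=3b$ otherwise. The minimum is attained by a simple abelian variety.
\end{thm}
\begin{proof}
We use the notation of \S\ref{sec:constant}, and write $d_B$ for the index of $\End^0(B)$. If $K$ is a CM field, then $B[u_0^\infty]$ has height $2d_B[K^+_{u_0}:\Q_p]$. Hence a thin $B$ has either $K=\Q$ or $d_B=1$. In both cases, each nonordinary $B[u_0^\infty]$ has slope $\frac12$ and $K^+_{u_0}=\Q_p$.

Note also that $B$ is a local factor of $A$ whenever $\chi_B$ is a weight of $V(A)$. Indeed, $\pi_s$ is then a Frobenius eigenvalue of $A_s$ for every $s$, and $B$ is simple.

Step 1: If $B$ is not thin, then $m(B)=3b$.

In this case $K$ is a CM field, and some nonordinary $B[u_0^\infty]$ has height $2f$ with $f\geq2$. If $u_0$ splits in $K$, this group is a product of two isoclinic groups of height $f$. Otherwise it has slope $\frac12$. In both cases its slopes lie in $[1/f,1-1/f]$.

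Choose a totally real extension $F/K^+$ of degree $d_B$ with a single place above each $p$-adic place. The place above $u_0$ has degree $f$. The algebra $\End^0(B)$ can ramify only at $p$-adic places that are split over $K^+$, and there $KF/K$ has local degree $d_B$. Hence $KF$ embeds into $\End^0(B)$ over $K$.

By Proposition \ref{prop:adjoint}, some simple $A$ has a constituent $\chi_B\otimes U_\iota$, where $\iota$ extends the inclusion of $K$. This constituent has dimension $3$, its traces lie in $\iota(KF)$, and $\chi_B$ occurs in it once as a weight. Lemma \ref{lem:simple} gives $\dim A=3b$. In particular $\Hom(B,A)=0$. The lower bound is Proposition \ref{prop:obstruction}.

Step 2: If $B$ is thin, then $m(B)\leq5b$.

Take $X$ from Lemma \ref{lem:rankfour}, for $F=K^+$ and a place $u$ at which $B$ is not ordinary. Let $E\supset KE_0$ be a CM field with all $d_w$ even, and let $\Phi$ and $M$ be as after Proposition \ref{prop:tensor}. For $X\otimes_FE$ we choose the signature $1+2\cdot1_\Phi$ above $u$ and $4\cdot1_\Phi$ elsewhere. For $B\otimes_KE$ we choose a signature equal to $d_B\cdot1_\Phi$ above $u$. We apply
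\[P=\textstyle\bigwedge^2V_1\otimes(V_2^\vee)^{\otimes2}\otimes V_3\]
to $X\otimes_FE$, $(M,1_\Phi)$ and $B\otimes_KE$. The possible degrees are as follows.
\[
\begin{array}{l|ccc}
&\bigwedge^2V_1&(V_2^\vee)^{\otimes2}&V_3\\\hline
\tau\in\Phi\text{ above }u&1,2&-2&1\\
\tau\notin\Phi\text{ above }u&0,1&0&0\\
\text{other }\tau\in\Phi&2&-2&0,1\\
\text{other }\tau\notin\Phi&0&0&0,1
\end{array}
\]
By Proposition \ref{prop:tensor}, the Tate module of some abelian variety contains
\[\chi_B\otimes\bigl(\textstyle\bigwedge^2V(X)_\iota\bigr)(-1)=\chi_B\oplus(\chi_B\otimes U),\]
where $\iota$ is the inclusion of $F$ and the polarization gives the splitting.

The group $G^\der$ acts irreducibly and symplectically on $V(X)_\iota$. Its image is therefore $\Sp_4$, or $\SL_2$ acting by the third symmetric power. In both cases $U$ is irreducible of dimension $5$, and its zero weight has multiplicity one. Its traces lie in $F$. By Lemma \ref{lem:simple}, the simple factor with constituent $\chi_B\otimes U$ has dimension $5b$.

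Step 3: Suppose that $B$ is thin and $m(B)<5b$. We reduce to a representation of dimension $3$.

There is a simple $A$ with $\dim A<5b$ and a constituent $W\neq\chi_B$ of $V(A)$ with weight $\chi_B$. With the notation of \eqref{eq:decomposition} and $n=\dim W$, we have $nd[Z:\Q]<10b$.

We claim that $d[Z:\Q]\geq2b$. If $K$ is a CM field, this follows from $K\subset Z$ and $[K:\Q]=2b$. If $K=\Q$, then $b=1$, and we must exclude $W=V(A)$. In that case $W$ would be a symplectic representation of $G^\der$. But its highest weight lies in the root lattice, and a self-dual irreducible representation with this property is orthogonal \cite[VIII, \S7.5, Proposition 12]{Bo}.

Hence $n\leq4$. By Lemma \ref{lem:determinant}, $n\geq3$ and $\chi_B$ has multiplicity one. The irreducible representations of dimension $4$ of $\SL_2$, $\SL_2\times\SL_2$, $\Sp_4$ and $\SL_4$ have no zero weight, and neither have those of dimension $3$ of $\SL_3$. Therefore $W=\chi_B\otimes U$, where $U$ is the adjoint representation of a quotient $\PGL_2$ of $G$.

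As in Proposition \ref{prop:adjoint}, the traces of $U$ are totally real. Lemma \ref{lem:simple} gives $r=1$, so $Z$ embeds into $\End^0(B)$. If $K$ is a CM field, this means $Z=K$. If $K=\Q$, then $Z$ is a totally real subfield of $\D$, so again $Z=K$. Thus the traces of $U$ lie in $K^+$.

Step 4: The representation $\chi_\E\otimes U$ occurs in the Tate module of an abelian variety.

We may assume that $K$ is a CM field. Take $E$, $\Phi$ and $M$ as in Step 2, and apply $P=V_1\otimes V_2^\vee\otimes V_3$ to $A\otimes_KE$, $B\otimes_KE$ and $(M,1_\Phi)$.

At a place where $B$ has slope $0$ or $1$, all slopes of $A$ have the same value, because $\det W=\chi_B^3$. There $V_1\otimes V_2^\vee$ has degree $0$. At the other places $B$ has slope $\frac12$, and we give $B\otimes_KE$ the signature $1_\Phi$. There $V_2^\vee\otimes V_3$ has degree $0$. Hence Proposition \ref{prop:tensor} applies, with any signature for $A\otimes_KE$.

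Step 5: We derive a contradiction.

Let $A'$ be simple with constituent $\chi_\E\otimes U$. By Lemma \ref{lem:simple}, the center $Z'$ of $\End^0(A')$ lies in $K^+$, and $\End^0(A')$ is Brauer equivalent to $\D\otimes Z'$. Both are division algebras, so they are isomorphic.

By Lemma \ref{lem:slopes}, there are a closed point $s$ and a $p$-adic valuation $v$ for which the Frobenius eigenvalues on $U$ have valuations $-a,0,a$ with $a>0$. The valuations on $W$ lie in $[0,1]$, so $0<v(\pi_s)<1$. Since $B$ is thin, the completion of $K^+$ at $v$ is $\Q_p$. The same holds for $Z'$, on which $v$ induces a place $u'$.

Thus $A'_{\bar s}[u'^\infty]$ has slopes $\frac12-a,\frac12,\frac12+a$, each with multiplicity $2$. The break points of a Newton polygon are integral, so $a=\frac12$. The division algebra $\D\otimes\Q_p$ of dimension $4$ then acts on the rational Tate module of the \'etale part, which has dimension $2$. This is impossible.
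\end{proof}

\subsection{Abelian varieties with symplectic monodromy}

\begin{thm}\label{thm:symplectic}
Let $B/\Omega$ have dimension $g$, and suppose that $G^\der$ acts on $V(B)$ through all of $\Sp_{2g}$. Then $B$ is a ghost if and only if either $B$ has $p$-rank $0$, or $g\geq3$ and the slopes of $B$ are $0,\frac12,1$ with multiplicities $1,2g-2,1$.
\end{thm}
\begin{proof}
By \eqref{eq:tate} we have $\End^0(B)=\Q$. If $B$ has $p$-rank $0$, it is a ghost by Theorem \ref{thm:existence}. From now on we assume that the $p$-rank is positive.

Step 1: The condition is sufficient. Let $E\supset E_0$ be a CM field with all $d_w$ even, and choose $\Phi$ and $M$ as before. Then $1+(2g-2)\cdot1_\Phi$ is a signature for $B\otimes E$. The third exterior power has degrees $2,3$ for $\tau\in\Phi$ and degrees $0,1$ for $\tau\notin\Phi$. Hence Proposition \ref{prop:tensor} applies to $P=\bigwedge^3V_1\otimes(V_2^\vee)^{\otimes2}$, with $(M,1_\Phi)$ in the second place.

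We obtain a simple $A$ whose Tate module contains the primitive part of $(\bigwedge^3V(B))(-1)$. This representation is irreducible and not isomorphic to $V(B)$, so $\Hom(B,A)=0$. It contains each weight of $V(B)$ with multiplicity $g-2\geq1$. By Lemma \ref{lem:weights}, $B$ is a ghost.

Step 2: The condition is necessary. Let $B$ be a local factor of $A$ with $\Hom(B,A)=0$. Then $V(A)$ has a constituent $W\not\simeq V(B)$ that shares a weight with $V(B)$. The connected center of $G$ acts on $W$ and $V(B)$ by the same character.

The simply connected cover of $G^\der$ is $\Sp_{2g}\times H$, where $H$ acts trivially on $V(B)$. On it, $W$ is a tensor product $W_\mu\otimes U$ of irreducible representations. The highest weight $\mu=(\mu_1\geq\dots\geq\mu_g\geq0)$ has odd sum, because $W_\mu$ shares a weight with the standard representation.

Shrink $S$ so that the Newton polygon of $B$ is constant, and write its slopes as $\frac12\pm\nu_i$ with
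\[\tfrac12=\nu_1\geq\nu_2\geq\dots\geq\nu_g\geq0.\]
A Frobenius element $t$ and a $p$-adic valuation $v$ define a linear form $\psi\mapsto v(\psi(t))$ on the rational characters of $T$. Its largest value on the weights of $W$ is
\[
\frac12+\sum_i\mu_i\nu_i+c\leq1,
\]
where $c$ is its largest value on the weights of $U$. The weights of $U$ have sum zero, so $c\geq0$, with equality only if the form vanishes on all of them.

Since $\mu_1\geq1$, we conclude that $\mu_1=1$, that $\mu_i\nu_i=0$ for $i\geq2$, and that $c=0$ for all $t$ and $v$. By Lemma \ref{lem:slopes}, $U$ has only one weight, so it is trivial. Since $W\not\simeq V(B)$ and $\mu$ has odd sum, we must have $g\geq3$ and $\mu_2=\mu_3=1$. Hence $\nu_2=0$, as required.
\end{proof}

\end{document}
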